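\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rw}{\rho_{\mathrm{w}}}

\title{The Price of Validity in Language Generation in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{KM} proved that every countable collection of languages can be generated in the limit. \citet{CP} and others then showed that this validity comes at the expense of breadth, understood as coverage of the target language. Language models, however, are trained and compared by a different measure of breadth: the likelihood they give to the data. We determine the tradeoff between validity and breadth for this measure.

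When one string is generated per example, there is no tradeoff. For every countable collection, \emph{every} language model can be corrected online so that it generates in the limit, while the likelihood of every sequence, however long, drops by a factor of at most $1-\eps$. Membership queries suffice for this. With unrestricted computation, the corrected model can also reproduce the frequency in the data of each of countably many properties, however rare.

When $N_t\to\infty$ strings are generated at step $t$, a tradeoff appears, and we find its exact leading term. The optimal worst-case excess log-loss on a target $K$ is $\rho(K)\ln N_T$, where $\rho(K)$ is the number of times that Angluin's tell-tale condition fails recursively at $K$. One algorithm attains this value for all targets at once. Finally, we show that the collections for which correction is free are exactly the countable ones.
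\end{abstract}

\section{Introduction}

Suppose that we are handed a language model, along with a stream of strings from an unknown language $K$ in a known collection. The model may predict the stream well, but it also hallucinates, meaning that its samples sometimes fall outside $K$. Nobody tells us when this happens. Can we stop the hallucinations without harming the predictions?

If predictions are ignored, this is the problem of generation in the limit. \citet{KM} solved it for every countable collection, although identifying $K$ is usually impossible \citep{Gold,Angluin}. Their algorithm stays valid by retreating to ever smaller parts of $K$, and they asked whether a loss of \emph{breadth} is unavoidable. \citet{CP} and \citet{KMV1,KMV2} showed that it is, if breadth means covering essentially all of $K$. This can be done only for collections that satisfy restrictive tell-tale conditions. Later work settled for partial coverage, and determined the density in $K$ that a valid generator can reach \citep{KW1,KW2,Cai}.

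These notions concern the \emph{set} of strings that a generator produces. The standard test of a language model is instead its log-loss, or equivalently its perplexity, on new data. This is a demanding form of breadth. A model that neglects part of the language pays whenever an example lands there, and a single example outside its support makes its loss infinite. A generator that protects itself by discarding doubtful strings therefore fails this test as badly as possible. The theory so far leaves open whether generation in the limit is compatible with the objective that language models are trained on, and at what price.

\subsection{Overview of Results}

A \emph{model} $q$ reads distinct strings $x_1,\dots,x_{t-1}$ and returns a distribution $q_t$ over the unseen strings. We generate by sampling from $q_t$, and we score the model by its likelihood $q(x_{1:T})=\prod_{t\le T}q_t(x_t)$. We assume nothing about the order of the examples or the quality of $q$. We write $\overline L$ for the complement of $L$.

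Our first result says that validity is essentially free.

\begin{theorem}[Validity without Loss of Likelihood]\label{thm:free}
Let $\mcC=\{L_1,L_2,\dots\}$ be a countable collection, let $\mcA$ be a countable family of sets of strings, and let $\eps\in(0,1)$. Every model $q$ can be corrected online into a model $\pi$ with the following properties on every stream.
\begin{enumerate}
\item \emph{(Likelihood)} $\pi(x_{1:T})\ge(1-\eps)\,q(x_{1:T})$ for every $T$.
\item \emph{(Validity)} If the stream lies in $L_i$, then
\[
\sum_{t=1}^\infty\pi_t(\overline{L_i})\le 2\log_2(i+1)+\log_2(4/\eps).
\]
In particular, $\pi$ generates in the limit from $\mcC$.
\item \emph{(Frequencies)} For $A\in\mcA$, let $D_T=|\{t\le T:x_t\in A\}|$ and $G_T=\sum_{t\le T}\pi_t(A)$. If $D_T$ is bounded, then so is $G_T$. Otherwise, $G_T/D_T\to1$.
\end{enumerate}
\end{theorem}

The factor $1-\eps$ is paid once for the whole stream. By taking $q$ to be a mixture, we get a single valid generator whose total log-loss is within a constant of each of countably many models, including models that know the target. The third item rules out mode collapse without reference to $q$. If $\mcA$ contains the decidable sets, then every decidable property that recurs in the data recurs in the output at the same asymptotic rate, even when that rate tends to zero.

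The correction has a closed form. It divides $q_t(x)$ by a constant plus a weighted vote against $x$. This lets us implement it in the computational model of \citet{KM}.

\begin{theorem}[Correction with Membership Queries]\label{thm:mq}
Given membership queries to a countable collection $\mcC$ and access to the probabilities of $q$, one can evaluate and sample a model $\pi$ that generates in the limit from $\mcC$ and satisfies $\pi(x_{1:T})\ge(1-\eps)q(x_{1:T})$ for all $T$, on every enumeration of a language in $\mcC$. If $\pi$ may abstain, then it can also meet the bound in item 2 of Theorem~\ref{thm:free}.
\end{theorem}

How does this fit with the negative results above? Those results inspect everything that a generator could output, which amounts to sampling it infinitely often between examples. Theorem~\ref{thm:free} samples it once. To interpolate, we say that $\pi$ \emph{generates at scale} $N=(N_t)$ if, when $N_t$ strings are drawn from $\pi_t$ at each step $t$, almost surely only finitely many draws in total are invalid. We measure the loss of breadth by the \emph{regret}
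\[
R_T=\ln\frac{q(x_{1:T})}{\pi(x_{1:T})}.
\]

The answer depends on a rank $\rho(K)\in\{0,1,\dots,\infty\}$. A language has rank at least $r+1$ if each of its finite subsets lies in a proper sublanguage from $\mcC$ of rank at least $r$. Thus rank zero means that the language has a tell-tale. Our main result covers all scales $N_t\to\infty$ that grow regularly (Definition~\ref{def:scale}), including logarithmic, polynomial and exponential ones.

\begin{theorem}[Exact Validity-Breadth Tradeoff]\label{thm:scale}
Let $\mcC$ be a countable collection and let $N$ be a scale.
\begin{enumerate}
\item There is a model $q$ such that, for every model $\pi$ that generates from $\mcC$ at scale $N$, every $K\in\mcC$ has an enumeration on which
\[
\limsup_{T\to\infty}\frac{R_T}{\ln N_T}\ge\rho(K).
\]
\item For every model $q$, there is a model $\pi$ that generates from $\mcC$ at scale $N$ such that, on every enumeration of every $K\in\mcC$,
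\[
\limsup_{T\to\infty}\frac{R_T}{\ln N_T}\le\rho(K).
\]
If $\rho(K)=0$, then $\sup_TR_T<\infty$. Given any nondecreasing unbounded function $g\ge0$, we can also ensure that $R_T\le g(T)\ln N_T+1$ for all $T$, whatever the rank.
\end{enumerate}
Both statements remain true if we count only distinct invalid strings and replace $\rho$ by the weak rank $\rw$ of Definition~\ref{def:rank}.
\end{theorem}

The earlier characterizations reappear as the case of rank zero. For instance, $\rw$ vanishes on $\mcC$ exactly when $\mcC$ can be exhaustively generated in the sense of \citet{CP}. For all other countable collections, Theorem~\ref{thm:scale} replaces an impossibility with a price, and the price is small. At any subexponential scale, every countable collection can be generated with no asymptotic increase in perplexity (Corollary~\ref{cor:scale}).

Lastly, we ask whether countability is needed. Many uncountable collections can be generated in the limit, but none can be generated for free. A \emph{corrector} is a rule that computes $\pi_t$ from the past examples and the predictions $q_1,\dots,q_t$.

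\begin{theorem}[Free Correction Characterization]\label{thm:countable}
Let $\mcC$ be a collection of any cardinality. The following are equivalent.
\begin{enumerate}
\item Some corrector turns every model $q$ into a model that generates in the limit from $\mcC$ and has $\sup_TR_T<\infty$ on every enumeration of every language in $\mcC$.
\item $\mcC$ is countable.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

\paragraph{Validity-breadth tradeoff.}
Our starting point is the study of exhaustive generation by \citet{CP}, and the parallel work of \citet{KMV1,KMV2}. The best density that can be guaranteed for all countable collections is $1/2$ for deterministic generators \citep{KW2} and $1-1/e$ for randomized ones \citep{Cai}. Local forms of density are studied by \citet{KW3}, and generators with infinitely many hallucinations by \citet{Strauss} and \citet{PWZ}. \citet{PRR} ask each output distribution to match the group proportions in the data up to an additive error. Our frequency guarantee is instead cumulative and multiplicative. To our knowledge, earlier work on generation in the limit does not control log-loss. Generation without breadth is characterized for arbitrary collections by \citet{LHJG}.

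\paragraph{Mistake bounds.}
\citet{KPR}, adapting an algorithm of \citet{Joshi}, generate from $L_i$ with $O(\log i)$ mistakes. We borrow their idea of raising the weight of a language when the generator errs on it. They, and also \citet{LRT}, compare the generator's errors with those of a noisy stream, which is a one-sided relative of our frequency guarantee. Their generators output a single string at each step. Theorem~\ref{thm:free} shows that the same order of mistakes is possible in expectation while retaining the likelihood of an arbitrary model.

\paragraph{Defensive forecasting.}
The potential argument in Section~\ref{sec:free} is an instance of defensive forecasting \citep{VTS,CKZV}, in which a forecaster keeps the total capital of a family of tests from growing. On a finite outcome space, the existence of a forecaster as in Proposition~\ref{prop:tests} follows from that theory by a fixed-point argument. \citet{FP} use the method to build generative models that pass a class of tests. We need an infinite outcome space and finitely many queries, so we solve the one-step problem explicitly.

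\paragraph{List identification.}
The rank $\rho$ is a language-by-language form of the $k$-Angluin condition of \citet{CPT}, which characterizes identification with $k$ guesses. The way our adversary moves between nested languages follows their lower bound. The role of this rank as the exact coefficient of the log-loss, and the two constructions that establish it, are new here.

\paragraph{Statistical models.}
\citet{HKKT} and \citet{RC} seek low loss and high validity from i.i.d.\ data, in a model that offers queries to the true validity function. We have no such queries. \citet{KV} show that calibrated models must hallucinate on arbitrary facts. This is consistent with Theorem~\ref{thm:free}, since $\log i$ is the description length of the target, and this is large for a language of arbitrary facts.

\section{Preliminaries}

We fix a finite alphabet $\Sigma$ and list $\Sigma^*$ in length-lexicographic order. A language is an infinite subset of $\Sigma^*$. A \emph{stream} is a sequence $x_1,x_2,\dots$ of distinct strings, and a \emph{history} is a finite prefix of a stream. A stream is an \emph{enumeration} of $K$ if its set of strings is $K$. We write $S_t=\{x_1,\dots,x_t\}$ and $U_t=\Sigma^*\setminus S_{t-1}$. As in \citet{KPR}, repeated examples are deleted, and the output at step $t$ is produced just before $x_t$ is revealed.

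\subsection{Generation in the Limit}

A \emph{model} $\pi$ maps each history $x_{1:t-1}$ to a distribution $\pi_t$ on $U_t$. We write $\pi_t(f)$ for the expectation of a function $f$ under $\pi_t$.

\begin{definition}[Generation in the limit by a model]
A model $\pi$ generates in the limit from $\mcC$ if the following holds for every enumeration of every $K\in\mcC$. When the strings $z_t\sim\pi_t$ are drawn independently, almost surely $z_t\in K$ for all large $t$.
\end{definition}

By the two Borel--Cantelli lemmas, this is equivalent to $\sum_t\pi_t(\overline K)<\infty$. We will use the theorem of \citet{KM} in the following form. For every countable $\mcC$, a deterministic algorithm outputs a string $u_t\in U_t$ at each step, after finitely many queries of the form ``$w\in L_i$?'', such that on every enumeration of every $K\in\mcC$ we have $u_t\in K$ for all large $t$. We call $u_t$ the \emph{fallback string}.

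\subsection{Likelihood and Scale}

The regret $R_T=\ln(q(x_{1:T})/\pi(x_{1:T}))$ is the total log-loss of $\pi$ minus that of $q$. We set $R_T=-\infty$ if $q(x_{1:T})=0$. The ratio of the two perplexities per example is $e^{R_T/T}$.

The \emph{mixture} of models $q^1,q^2,\dots$ is the model with $q(x_{1:T})=\sum_j q^j(x_{1:T})/(j(j+1))$, with arbitrary predictions after histories of probability zero. Regret against $q^j$ exceeds regret against the mixture by at most $\ln(j(j+1))$.

\begin{definition}[Generation at scale]\label{def:scale}
A \emph{scale} is a nondecreasing sequence of integers $N_t\ge2$ with $N_t\to\infty$ and $\ln N_{t+1}/\ln N_t\to1$. Draw $N_t$ strings from $\pi_t$ at each step $t$, all independently. The model $\pi$ \emph{generates from $\mcC$ at scale $N$} if, on every enumeration of every $K\in\mcC$, almost surely finitely many draws lie outside $K$. It \emph{weakly} generates at scale $N$ if almost surely finitely many distinct strings outside $K$ are drawn.
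\end{definition}

A bounded number of draws per step is equivalent to generation in the limit, so that case is covered by Theorem~\ref{thm:free}.

\subsection{The Rank of a Language}

\begin{definition}[Rank and weak rank]\label{def:rank}
Write $L'\prec L$ if $L'\subsetneq L$. Let $\mcC^{(0)}=\mcC$, and let
\[
\mcC^{(r+1)}=\{L\in\mcC:\text{ for every finite }F\subseteq L\text{ there is }L'\in\mcC^{(r)}\text{ with }F\subseteq L'\prec L\}.
\]
By induction, these sets decrease with $r$. The \emph{rank} of $L$ is $\rho(L)=\sup\{r:L\in\mcC^{(r)}\}$. The \emph{weak rank} $\rw(L)$ is defined in the same way, with $L'\prec L$ meaning that $L'\subseteq L$ and $L\setminus L'$ is infinite.
\end{definition}

If $\rho(L)$ is finite, then $L\notin\mcC^{(\rho(L)+1)}$. Hence there is a finite \emph{tell-tale} $F_L\subseteq L$ such that
\begin{equation}\label{eq:telltale}
L'\in\mcC\ \text{ and }\ F_L\subseteq L'\prec L\quad\Longrightarrow\quad\rho(L')<\rho(L).
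\end{equation}
If $\rho(L)=\infty$, we set $F_L=\emptyset$. The same applies to the weak rank.

\begin{example}
Identify $\Sigma^*$ with $\Z$. The collection that \citet{CP} use to rule out exhaustive generation consists of $\Z$ and the half-lines $\{i,i+1,\dots\}$. Both ranks equal $0$ on the half-lines and $1$ on $\Z$. In the collection of all sets that omit at most $k$ integers, $\rho(\Z)=k$ and $\rw(\Z)=0$.
\end{example}

\begin{example}\label{ex:regular}
In the collection of all infinite regular languages, both ranks are infinite everywhere. Indeed, each such $L$ contains a set $\{uv^nw:n\ge0\}$ with $v$ nonempty. For finite $F\subseteq L$, the regular language $F\cup\{uv^{2n}w:n\ge0\}$ is contained in $L$ and omits infinitely many of its strings. So $\mcC^{(r)}=\mcC$ for all $r$.
\end{example}

\section{Generation without Loss of Likelihood for a Countable Collection}\label{sec:free}

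We describe the corrector for an arbitrary countable family of \emph{tests} $f_j:\Sigma^*\to[0,1]$, with priors $\omega_j>0$ such that $\sum_j\omega_j\le1$. The main example is $f_j=\one_{\overline{L_j}}$. Each test has a weight, which grows when the test scores our output higher than it scores the next example. The model $q$ also has a weight, which tracks how much likelihood we have lost to it. We choose $\pi_t$ so that the total weight barely grows, whichever example comes next.

\paragraph{Algorithm.}
Initialize $a_1=1-\eps$ and $w_{j,1}=\eps\omega_j/2$, and let $\eta_t=\eps2^{-t-2}$. At step $t$, do the following.
\begin{enumerate}
\item Let $b_t(x)=\sum_jw_{j,t}f_j(x)$ be the vote against $x$. Choose $s_t\in U_t$ with $b_t(s_t)\le\inf_{x\in U_t}b_t(x)+\eta_t$, and set $c_t(x)=\max\{b_t(x)-b_t(s_t),0\}$.
\item Choose $\mu_t>0$ with $0<\Gamma_t(\mu_t)<\eta_t$, where
\[
\Gamma_t(\mu)=\mu-a_t\sum_xq_t(x)\frac{\mu}{\mu+c_t(x)}.
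\]
\item Predict
\begin{equation}\label{eq:pi}
\pi_t(x)=\frac{a_t\,q_t(x)}{\mu_t+c_t(x)}+\frac{\Gamma_t(\mu_t)}{\mu_t}\,\one[x=s_t].
\end{equation}
\item On seeing $x_t$, set $a_{t+1}=\mu_t+c_t(x_t)$ and $w_{j,t+1}=w_{j,t}\bigl(1+\pi_t(f_j)-f_j(x_t)\bigr)$.
\end{enumerate}

\begin{proposition}\label{prop:tests}
The algorithm is well defined. On every stream, for all $T$ and $j$,
\begin{equation}\label{eq:tests}
\pi(x_{1:T})\ge(1-\eps)\,q(x_{1:T})
\qquad\text{and}\qquad
\prod_{t=1}^T\bigl(1+\pi_t(f_j)-f_j(x_t)\bigr)\le\frac{2}{\eps\omega_j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W_t=a_t+\sum_jw_{j,t}$. Suppose that $a_t>0$, that all $w_{j,t}\ge0$, and that $W_t<\infty$, as is true for $t=1$. We drop the subscript $t$ from $a,b,c,s,\mu,\eta$ and $\Gamma$.

The function $b$ is bounded, so $s$ exists. The function $\Gamma$ is continuous on $(0,\infty)$ by dominated convergence, and $\mu-a\le\Gamma(\mu)\le\mu$. Thus $\Gamma(\eta/2)\le\eta/2$ and $\Gamma(a+\eta)\ge\eta$, so $\Gamma$ takes the value $\eta/2$ and Step 2 can be carried out. The first terms in \eqref{eq:pi} sum to $1-\Gamma(\mu)/\mu$. Hence $\pi_t$ is a distribution on $U_t$. After Step 4, we again have $a_{t+1}>0$ and $w_{j,t+1}\ge0$.

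We now bound the change in $W_t$. Since $c(s)=0$,
\[
\pi_t(c)=a\sum_xq_t(x)\Bigl(1-\frac{\mu}{\mu+c(x)}\Bigr)=a-\mu+\Gamma(\mu).
\]
By the choice of $s$, every $x\in U_t$ satisfies $c(x)-\eta\le b(x)-b(s)\le c(x)$. As $x_t\in U_t$, this gives $\pi_t(b)-b(x_t)\le\pi_t(c)-c(x_t)+\eta$. Therefore
\[
W_{t+1}-W_t=\bigl(\mu+c(x_t)-a\bigr)+\bigl(\pi_t(b)-b(x_t)\bigr)\le\Gamma(\mu)+\eta<2\eta.
\]
This completes the induction. Since $W_1\le1-\eps/2$ and $\sum_t2\eta_t=\eps/2$, we have $W_t\le1$ for all $t$.

The second inequality in \eqref{eq:tests} now follows from $w_{j,T+1}\le1$. For the first, \eqref{eq:pi} gives $\pi_t(x_t)\ge q_t(x_t)\,a_t/a_{t+1}$. The product of these ratios is $a_1/a_{T+1}\ge1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Give the test $\one_{\overline{L_i}}$ the prior $1/(2i(i+1))$. Spread the remaining prior $1/2$ over the tests $\lambda\one_A$ and $\lambda\one_{\overline A}$, for $A\in\mcA$ and $\lambda\in\{1/2,1/4,\dots\}$, giving each a positive share. Item 1 is part of Proposition~\ref{prop:tests}.

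For item 2, suppose that the stream lies in $L_i$, and let $h_t=\pi_t(\overline{L_i})$. By \eqref{eq:tests}, $\prod_t(1+h_t)\le4i(i+1)/\eps$. Since $1+h\ge2^h$ on $[0,1]$, we get $\sum_th_t\le\log_2(4i(i+1)/\eps)$.

For item 3, fix $A$ and $\lambda$, and let $d_t=\pi_t(A)-\one_A(x_t)$. By \eqref{eq:tests}, both $\prod_{t\le T}(1+\lambda d_t)$ and $\prod_{t\le T}(1-\lambda d_t)$ are at most a constant $B$ that does not depend on $T$. We have $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, and $d_t^2\le\pi_t(A)+\one_A(x_t)$. Taking logarithms gives
\[
|G_T-D_T|\le\lambda(G_T+D_T)+\frac{\ln B}{\lambda}.
\]
With $\lambda=1/2$, this shows that $G_T\le3D_T+O(1)$. If $D_T\to\infty$, it places all limit points of $G_T/D_T$ between $\frac{1-\lambda}{1+\lambda}$ and $\frac{1+\lambda}{1-\lambda}$. We conclude by letting $\lambda\to0$.
\end{proof}

\begin{remark}[Prompts and noise]
The proof uses only that $U_t$ is known at step $t$, contains $x_t$, and supports $q_t$. So it applies unchanged when $U_t$ is the set of unseen completions of an adversarial prompt. Also, if $\mcA$ contains every $\overline{L_i}$, then item 3 covers streams with invalid examples. The expected number of hallucinations is then at most $1+o(1)$ times the number of invalid examples, plus a constant.
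\end{remark}

\begin{remark}[Both logarithms are needed]
In the tree collection of \citet{KPR}, there are $2^m$ languages, one for each leaf of a binary tree of depth $m$. Each consists of the non-root nodes on the path to its leaf, together with a private infinite set. If a uniformly random path is revealed from the top, each of the first $m$ outputs is invalid with probability at least $1/2$.

For the dependence on $\eps$, fix an enumeration of $K$ and a string $y\notin K$. Along this enumeration, let $q_t$ be uniform on $\{x_t,y\}$. Item 1, applied to all other histories of length $t-1$, gives $\pi(x_{1:t-1})\le2^{1-t}+\eps$. Hence $\pi_t(y)\ge(1-\eps)2^{-t}/(2^{1-t}+\eps)\ge(1-\eps)/4$ for all $t\le1+\log_2(1/\eps)$.
\end{remark}

\section{Correcting a Model Using Only Membership Queries}

Step 1 of the algorithm minimizes over infinitely many strings, and membership queries give no way to certify a near-minimizer. A similar obstacle lies behind the lower bound of \citet{CP} for non-uniform generation. We avoid it by adding an output that no language votes against.

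\begin{proof}[Proof of Theorem~\ref{thm:mq}]
Add a symbol $\bot$, for abstention, to every $U_t$, and set $q_t(\bot)=0$. Use only the tests $f_i=\one_{\Sigma^*\setminus L_i}$, with $f_i(\bot)=0$ and $\omega_i=1/(i(i+1))$. Since $b_t(\bot)=0$, we may take $s_t=\bot$ and $c_t=b_t$. The proofs of Proposition~\ref{prop:tests} and of item 2 apply as written. They give an abstaining model with the stated likelihood and validity bounds.

Call a real number \emph{computable} if we can approximate it to any requested accuracy, using finitely many membership queries and finitely many approximate evaluations of the probabilities of $q$. The expectation under $q_t$ of a computable function with a known bound is computable, because we can list strings until their total probability is certified to be as close to $1$ as we like.

Suppose inductively that $a_t$ and the weights $w_{i,t}$ are computable, uniformly in $i$. A weight at most doubles at each step, so $\sum_{i>n}w_{i,t}\le2^t/n$. Thus $b_t(x)$ is computable, and so is $\Gamma_t(\mu)$ for each rational $\mu>0$. The condition $0<\Gamma_t(\mu)<\eta_t$ holds on a nonempty open set. We therefore find a rational $\mu_t$ that satisfies it by dovetailing over rationals and accuracies. Then $\pi_t(x)$ is computable by \eqref{eq:pi}. So is $\pi_t(f_i)$, which is the expectation under $q_t$ of $a_tf_i/(\mu_t+b_t)\le1/\mu_t$. Hence the updated weights are computable.

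To sample from $\pi_t$, divide $[0,1]$ into consecutive intervals of lengths $\pi_t(\bot)$ and $\pi_t(x)$, $x\in\Sigma^*$. Reveal the bits of a uniform real until it is certified to lie inside one of them. This halts with probability one.

Finally, to remove abstention, move the mass of $\bot$ to the fallback string $u_t$, without changing the weight updates. No string loses probability, so the likelihood bound survives. On an enumeration of $K$, we have $u_t\notin K$ only finitely often, so $\sum_t\pi_t(\overline K)$ stays finite.
\end{proof}

As in \citet{KM}, we make no claim about the running time of a step.

\section{Results on Generation at Scale}

In this section, we prove Theorem~\ref{thm:scale}, starting with the lower bound. We treat its two versions together. In the \emph{weak case}, the symbols $\prec$, $\rho$ and $F_L$ refer to the weak rank, and generation at scale means weak generation at scale.

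\subsection{Lower Bound for Generation at Scale}

A model that is sampled $N_t$ times must eventually give probability at most $1/N_t$ to a string outside a possible target. If that string then appears, the model loses about $\ln N_t$. We will force $\rho(K)$ such losses in a row. The difficulty is that $\pi$ could recover them by predicting better than $q$ at other steps. We therefore build $q$ so that it predicts all other steps almost perfectly, and we do so before $\pi$ is chosen.

\begin{proposition}[Lower Bound at Scale]\label{prop:lb}
For every $K\in\mcC$, there is a model $q^K$ with the following property. For every $\pi$ that generates from $\mcC$ at scale $N$, there is an enumeration of $K$ on which the regret against $q^K$ satisfies $\limsup_TR_T/\ln N_T\ge\rho(K)$.
\end{proposition}

\begin{proof}
We describe $q^K$ as a random process that emits a stream in cycles $n=1,2,\dots$. Let $S$ be the set of strings emitted so far. The \emph{next string} of a language $M$ is the first string of $M\setminus S$. At the start of each cycle, the process holds a depth $r$ and a chain of languages in $\mcC$ with
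\begin{equation}\label{eq:chain}
K=M_0\succ M_1\succ\dots\succ M_r\supseteq S,\qquad\rho(M_j)\ge r-j\ \text{ for all }j.
\end{equation}
By Definition~\ref{def:rank}, any initial part $M_0,\dots,M_j$ that satisfies these rank bounds and has $S\subseteq M_j$ can be completed to such a chain. We start with $r=\min\{\rho(K),1\}$.

\begin{framed}
\noindent\underline{Description of cycle $n$:}
\begin{enumerate}
\item \emph{Wait.} Emit next strings of $M_r$, each with probability $1$, until the upcoming step $t$ has $N_t\ge2^{n^2}$.
\item \emph{Probe.} For $j=r,r-1,\dots,1$, pick $y\in M_{j-1}\setminus M_j$. In the weak case, pick one that no earlier probe has used.
\begin{itemize}
\item With probability $2^{-n}$, \emph{accept}: emit $y$ and go on to $j-1$.
\item Otherwise, \emph{reject}: emit the next string of $M_j$ and go to Step 3. We say that the cycle \emph{stops at level $j$}.
\end{itemize}
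If no probe is rejected, emit the next string of $M_0$ with probability $1$. The cycle then stops at level $0$.
\item \emph{Rebuild.} Let $j$ be the level at which the cycle stopped. If $j=0$, replace $r$ by $\min\{\rho(K),r+1\}$. Keep $M_0,\dots,M_j$, and choose $M_{j+1},\dots,M_r$ afresh to restore \eqref{eq:chain}.
\end{enumerate}
\end{framed}

Just before a probe at level $j$, we have $S\subseteq M_j$. Thus $y$ is unseen and differs from the next string of $M_j$. After a stop at level $j$ we still have $S\subseteq M_j$, so Step 3 is possible. We make every choice by taking the first eligible string or language. A history of positive probability then determines the state of the process, and this defines $q^K$. On other histories, $q^K$ is arbitrary.

Now fix $\pi$. The adversary follows the process, except that it decides each probe itself. It accepts the probe $y$ at step $t$ if and only if $\pi_t(y)\le1/N_t$.

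Let $j^*$ be the least level at which infinitely many cycles stop. This exists because the depth is eventually constant if only finitely many cycles stop at level $0$. After the last stop at a level smaller than $j^*$, the language $M_{j^*}$ is a fixed $L\in\mcC$. We have $S\subseteq L$ at the end of every later cycle, and the next string of $L$ is emitted infinitely often. So the stream is an enumeration of $L$.

We claim that $j^*=0$. Otherwise, there are infinitely many steps $t$ with a rejected probe $y\notin L$, and each has $\pi_t(y)>1/N_t$. At such a step, $y$ is drawn with probability at least $1-(1-1/N_t)^{N_t}\ge1-1/e$. These events are independent, so almost surely infinitely many of them occur. In the weak case, the strings $y$ are also distinct. This contradicts generation at scale on an enumeration of $L$. Hence the stream enumerates $K$, and infinitely many cycles stop at level $0$.

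It remains to add up the terms $\ln(q^K_t(x_t)/\pi_t(x_t))$. A step that is not a probe contributes at least $0$. Cycle $n$ has at most one rejected probe, which contributes at least $\ln(1-2^{-n})\ge-2^{1-n}$. So all rejected probes together contribute at least $-2$. An accepted probe at a step $t$ of cycle $n$ contributes at least
\[
\ln(2^{-n}N_t)\ge(1-1/n)\ln N_t\ge0,
\]
because $N_t\ge2^{n^2}$. In particular $R_T\ge-2$, which settles the case $\rho(K)=0$.

Otherwise, fix an integer $k$ with $1\le k\le\rho(K)$. The depth is eventually at least $k$, so infinitely many cycles $n$ contain $k$ accepted probes at consecutive steps $T-k+1,\dots,T$. For these $T$,
\[
R_T\ge k(1-1/n)\ln N_{T-k+1}-2.
\]
Since $\ln N_{T-k+1}/\ln N_T\to1$, we get $\limsup_TR_T/\ln N_T\ge k$. The enumeration does not depend on $k$, so this also covers $\rho(K)=\infty$.
\end{proof}

Item 1 of Theorem~\ref{thm:scale} follows by letting $q$ be the mixture of $q^{L_1},q^{L_2},\dots$. On the enumeration of $L_i$ given by Proposition~\ref{prop:lb}, this lowers the regret by at most $\ln(i(i+1))$. Note that $\pi$ may know all of $q$ in advance.

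\subsection{Upper Bound for Generation at Scale}

We first apply Theorem~\ref{thm:free} with $\eps=1/2$, obtaining a model $p$ that generates in the limit. We then divide by $N_t$ the probability of every string that lies outside one of a few candidate languages. Each wrong candidate may cost $\ln N_t$. We arrange that only $\rho(K)$ positions in the list of candidates can be wrong infinitely often. After each cost, the position responsible is switched off for so long that its past costs are negligible beside its next one.

\paragraph{Algorithm.}
At step $t$, do the following.
\begin{enumerate}
\item Call $L_i$ a \emph{candidate} if $i\le t$ and $F_{L_i}\subseteq S_{t-1}\subseteq L_i$. Scan the candidates in order of index. Keep the first one, and keep each later one that is a proper subset of the last one kept. This gives a chain $M_1\supsetneq M_2\supsetneq\cdots$, similar to the critical languages of \citet{KM}.
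\item Call $M_\ell$ a \emph{head} if $\ell=1$ or $M_\ell\prec M_{\ell-1}$. (Except in the weak case, every $M_\ell$ is a head.) Let $H_1,H_2,\dots$ be the heads in order. Position $j$ is \emph{active} if $H_j$ exists, $j\le g(t)/2$, and $j$ is not asleep.
\item Start from $p_t$. Divide by $N_t$ the probability of each string that lies outside $H_j$ for at least one active $j$. Put the removed mass on the fallback string $u_t$. The result is $\pi_t$.
\item On seeing $x_t$, \emph{charge} $\ln N_t$ to each active position $j$ with $x_t\notin H_j$. Such a position is then asleep at all later steps $t'$ with $\ln N_{t'}<t^2\ln N_t$.
\end{enumerate}

\begin{proposition}[Upper Bound at Scale]
The model $\pi$ has all the properties in item 2 of Theorem~\ref{thm:scale}.
\end{proposition}

\begin{proof}
Fix an enumeration of $K$, and let $z$ be the least index of $K$.

We first describe the heads. For large $t$, a language $L_i$ with $i\le z$ is a candidate exactly when $F_{L_i}\subseteq K\subseteq L_i$. So the part of the chain with indices at most $z$ is eventually constant, and all its members contain $K$. This part ends with $K$, since $K$ is a candidate and any earlier candidate properly contains it. Let $H_1,\dots,H_k$ be its heads. Then $H_k=K$, except in the weak case, where $H_k\supseteq K$ and $H_k\setminus K$ is finite.

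At such a step $t$, any further heads satisfy $K\succ H_{k+1}\succ H_{k+2}\succ\cdots$. Each of these languages contains $S_{t-1}$, which in turn contains the tell-tales of all of them. If $\rho(K)$ is finite, then \eqref{eq:telltale} shows that the ranks strictly decrease along this sequence. Hence there are at most $k+\rho(K)$ heads for all large $t$.

Next we prove validity. Positions $1,\dots,k$ eventually hold supersets of $K$, so they are charged finitely often. Every sleep ends, because $N_t\to\infty$, and $g(t)\to\infty$. Thus, for all large $t$, position $k$ is active and $u_t\in K\subseteq H_k$. For these $t$,
\[
N_t\,\pi_t(\overline{H_k})\le p_t(\overline{H_k})\le p_t(\overline K).
\]
The right side is summable. So the expected number of draws outside the fixed language $H_k$ is finite, and almost surely there are finitely many. By our description of $H_k$, the model $\pi$ generates at scale $N$ in the required sense.

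Finally, we bound the regret. Let $\Phi_j(T)$ be the total charge to position $j$ up to step $T$. We have $\pi_t(x_t)\ge p_t(x_t)$ if no position is charged at step $t$, and $\pi_t(x_t)\ge p_t(x_t)/N_t$ always. Therefore
\begin{equation}\label{eq:charges}
R_T\le\ln2+\sum_j\Phi_j(T).
\end{equation}
Suppose that position $j$ has been charged at least twice by step $T$, and let $t<t'$ be the last two such steps. The charges before $t'$ total at most $t\ln N_t$. The position was awake at $t'$, so $t\ln N_t\le(\ln N_{t'})/t$. Hence
\[
\Phi_j(T)\le(1+1/t)\ln N_T.
\]
It follows that $\Phi_j(T)\le2\ln N_T$ in all cases. It also follows that $\limsup_T\Phi_j(T)/\ln N_T\le1$, since either $\Phi_j$ is bounded or $t\to\infty$ with $T$.

At most $g(T)/2$ positions have been active by step $T$, so \eqref{eq:charges} gives $R_T\le g(T)\ln N_T+1$. If $\rho(K)$ is finite, then after some step only positions $k+1,\dots,k+\rho(K)$ are charged. All other positions contribute a finite total to \eqref{eq:charges}. This gives $\limsup_TR_T/\ln N_T\le\rho(K)$, and $\sup_TR_T<\infty$ when $\rho(K)=0$.
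\end{proof}

This algorithm uses tell-tales and inclusions between languages. We do not claim that it can be implemented with membership queries.

\subsection{Connections to Exhaustive Generation and Identification}

\citet{CP} prove that a countable collection can be exhaustively generated if and only if it satisfies their Weak Angluin's Condition with Existence. In our notation, this condition says that $\rw(L)=0$ for all $L\in\mcC$. \citet{CPT} prove that a countable collection is identifiable in the limit with lists of size $k$ if and only if it satisfies the $k$-Angluin condition, which says that $\rho(L)\le k-1$ for all $L\in\mcC$. Theorem~\ref{thm:scale} gives both conditions a meaning in terms of likelihood.

Call a bound on the regret \emph{achievable} if, for every $q$, some model that generates from $\mcC$ at scale $N$ meets the bound on every enumeration of every language in $\mcC$.

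\begin{corollary}\label{cor:scale}
Let $\mcC$ be countable and let $N$ be a scale.
\begin{enumerate}
\item For weak generation, $\sup_TR_T<\infty$ is achievable if and only if $\mcC$ can be exhaustively generated.
\item For an integer $k\ge1$, the bound $R_T\le(k-1+o(1))\ln N_T$ is achievable if and only if $\mcC$ is identifiable with lists of size $k$.
\item If $\ln N_T=o(T)$, then $\limsup_Te^{R_T/T}\le1$ is achievable. If $N_t=\lceil e^{\alpha t}\rceil$ with $\alpha>0$, then the best bound on $\limsup_Te^{R_T/T}$ that can be guaranteed on the target $K$ is $e^{\alpha\rho(K)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items 1 and 2 follow from Theorem~\ref{thm:scale} and the two characterizations above. For the first claim in item 3, take $g(T)=\inf_{t\ge T}\sqrt{t/\ln N_t}$, so that $g(T)\ln N_T\le\sqrt{T\ln N_T}=o(T)$. For the second, use $\ln N_T=(\alpha+o(1))T$ in both parts of the theorem.
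\end{proof}

For a concrete case, consider the infinite regular languages, which cannot be identified with any finite list and cannot be exhaustively generated. By Example~\ref{ex:regular}, polynomially many outputs per step can force a regret that is not $O(\log T)$. Yet regret $O(\log T\cdot\log\log T)$ is achievable, and any slower unbounded factor would do as well.

\section{Characterization of Free Correction}

Theorem~\ref{thm:free} shows that countability is sufficient in Theorem~\ref{thm:countable}. We now show that it is necessary. The first step is a version of the locking sequence argument of \citet{BB}.

\begin{proposition}[Free Correction Necessary Condition]
If $\mcC$ has a corrector as in item 1 of Theorem~\ref{thm:countable}, then $\mcC$ is countable.
\end{proposition}

\begin{proof}
A \emph{transcript} is a finite sequence $q_1,x_1,\dots,q_T,x_T$ in which each $q_t$ is uniform on one or two unseen strings, and $x_t$ is one of them. There are countably many transcripts, and each determines the corrector's outputs $\pi_1,\dots,\pi_T$. A transcript is \emph{consistent} with $K$ if all its examples lie in $K$. Define the \emph{$K$-cost} of step $t$ to be
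\[
\ln\frac{q_t(x_t)}{\pi_t(x_t)}+\pi_t(\overline K).
\]

We claim that each $K\in\mcC$ has a consistent transcript $\sigma_K$ such that no consistent extension adds more than $1$ to the total $K$-cost. Suppose not. Starting from the empty transcript, alternate between two moves. First, take a consistent extension that adds more than $1$. Second, add a step in which $q_t$ is concentrated on the first unseen string of $K$, which has nonnegative cost. This produces an enumeration of $K$, and the $q_t$ are the predictions of some model along it. The total cost $R_T+\sum_{t\le T}\pi_t(\overline K)$ is unbounded. But both terms are bounded above by the guarantee of the corrector, which proves the claim.

Now suppose that $\mcC$ is uncountable. Then some uncountable family $\mcF\subseteq\mcC$ shares one transcript $\sigma=\sigma_K$. We show how to add a step that is consistent with uncountably many $K\in\mcF$ and has $K$-cost greater than $1/5$ for each of them.

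There is a string $y$ such that both $\mcF^+=\{K\in\mcF:y\in K\}$ and $\mcF^-=\mcF\setminus\mcF^+$ are uncountable. Otherwise, we could delete a countable side for each string. This removes countably many languages and leaves at most one, which is impossible. The string $y$ is unseen, because $\mcF^-$ is nonempty. Every language is infinite, so some unseen string $x\ne y$ belongs to uncountably many languages in $\mcF^-$. Let the next prediction $q_t$ be uniform on $\{x,y\}$.
\begin{itemize}
\item If $\pi_t(y)\le2/5$, reveal $y$ and keep $\mcF^+$. The cost is at least $\ln(5/4)>1/5$.
\item If $\pi_t(y)>2/5$, reveal $x$ and keep the languages in $\mcF^-$ that contain $x$. Since $\pi_t(x)<3/5$ and $y$ is invalid for these languages, the cost is at least $\ln(5/6)+2/5>1/5$.
\end{itemize}
In both cases an uncountable family remains, so we can repeat the step. After five steps, we have an extension of $\sigma$ that is consistent with some $K\in\mcF$ and adds more than $1$ to its cost. This contradicts the choice of $\sigma_K$.
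\end{proof}

We end with an example showing that Theorem~\ref{thm:free} cannot be derived from generation in the limit alone.

\begin{example}
Let $\mcC$ consist of all subsets of $\Z$ that contain the negative integers. A generator that outputs unseen negative integers never makes a mistake. However, $\mcC$ is uncountable. So for every corrector there are a model and an enumeration on which it either hallucinates infinitely often or has unbounded regret.
\end{example}

\end{document}
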